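# Cyclic sieving for plane trees and tree-rooted maps from one partial fraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bousquet-Mélou and Krattenthaler proved seven cyclic sieving phenomena for rooted plane trees and three for tree-rooted planar maps. We give one short proof of all ten, including polynomiality and non-negativity. It reduces trees to words, through the identity
$$\frac1{[n][n+1]}=\frac1{[n]}-\frac q{[n+1]},$$
read as "trees = trees with a marked vertex − $q\,\cdot$ trees with a marked edge". It uses no counting formula for trees, and it treats all rotations at once.

## 1. Results

Write $[k]=(1-q^k)/(1-q)$ and $[k]!=[1]\cdots[k]$, with the usual $q$-binomial and $q$-multinomial coefficients. Put $\operatorname{Cat}_n=[2n]!/([n]!\,[n+1]!)$.

Let the cyclic group $C_m$ act on a finite set. A polynomial $P$ *sieves* the action if, for every root of unity $\zeta$ of order $d\mid m$, the value $P(\zeta)$ is the number of points fixed by the subgroup of order $d$. If also $P\in\mathbb N[q]$, we call $P$ a *cyclic sieving polynomial*. This is the cyclic sieving phenomenon of Reiner, Stanton and White [RSW].

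A *plane tree* is a tree with a cyclic order on the edges at each vertex, taken up to isomorphism. If it has $n\ge1$ edges, a walk around it visits its $2n$ corners in cyclic order. Declare $m>0$ of the corners *allowed*, and root the tree at one of them. *Rotation* moves the root to the next allowed corner, and defines an action of $C_m$.

A *tree-rooted map* is a planar map with a spanning tree and a root corner. Rotation moves the root to the next corner around the spanning tree.

**Theorem 1** (Bousquet-Mélou and Krattenthaler [BK]). *Let*
$$F_{n,k}=\frac1{[n][n-1]}{n-1\brack k-2}{n\brack k},\qquad F_{\mathbf n}=\frac{[n-1]!}{\prod_\delta[n_\delta]!}.$$
*Each row below gives a cyclic sieving polynomial for rotation. All objects have $n\ge1$ edges, and "degrees $\mathbf n$" means $n_\delta$ vertices of degree $\delta$ for each $\delta$.*

| Row | Objects | Allowed corners | $m$ | Polynomial | In [BK] |
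|---|---|---|---|---|---|
| 1 | all trees | all | $2n$ | $\operatorname{Cat}_n$ | Thm 6 |
| 2 | trees with $k$ leaves | all | $2n$ | $[m]F_{n,k}$ | Thm 8 |
| 3 | trees with $k$ leaves | at leaves | $k$ | $[m]F_{n,k}$ | Thm 11 |
| 4 | trees with $k$ leaves | at non-leaves | $2n-k$ | $[m]F_{n,k}$ | Thm 14 |
| 5 | trees with degrees $\mathbf n$ | all | $2n$ | $[m]F_{\mathbf n}$ | Thm 17 |
| 6 | trees with degrees $\mathbf n$ | at degree $\delta$ | $\delta n_\delta$ | $[m]F_{\mathbf n}$ | Thm 20 |
| 7 | trees with degrees $\mathbf n$ | at non-leaves | $2n-n_1$ | $[m]F_{\mathbf n}$ | Thm 23 |
| 8 | tree-rooted maps with $i+1$ vertices and $j+1$ faces | all | $2n$ | $\dfrac{[2n]!}{[i]![i+1]![j]![j+1]!}$ | Thm 31 |
| 9 | tree-rooted maps with degrees $\mathbf n$ and $j+1$ faces | all | $2n$ | $\dfrac{[2n]\,[n+j-1]!}{[j]![j+1]!\prod_\delta[n_\delta]!}$ | Thm 35 |
| 10 | all tree-rooted maps | all | $2n$ | $\operatorname{Cat}_n\operatorname{Cat}_{n+1}$ | Thm 34 |

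These are the polynomials of [BK], with their factors regrouped. In rows 2–4 we assume $2\le k\le n$. Otherwise the set is empty or consists of the one-edge tree, and the polynomial of [BK] is $0$ or $1$ accordingly.

### Previous proofs

Row 1 is due to White (unpublished) and Heitsch [H], and has representation-theoretic proofs [PPR, R]. Row 2 is equivalent to a theorem of Alexandersson, Linusson, Potka and Uhlin [ALPU]. Adams and Banaian [AB] proved row 6 for $\delta=1$ and $n_2=0$.

The only proof of the whole theorem that I know is that of [BK]. It computes both sides of each sieving identity and compares them. This takes nine separate enumerations of symmetric trees, and sixteen lemmas on the coefficients of the polynomials and their values at roots of unity.

### What is new

We derive everything from one more general statement. A *type* is a finite list of colours $c$, each with a degree $\delta_c\ge1$ and a multiplicity $n_c\ge0$, such that
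$$\sum_c n_c=n+1,\qquad \sum_c\delta_cn_c=2n.$$
A tree of this type has $n_c$ vertices of colour $c$, each of degree $\delta_c$. Different colours may have the same degree. Put
$$W={n+1\brack n_1,n_2,\dots},\qquad F=\frac{W}{[n][n+1]}=\frac{[n-1]!}{\prod_c[n_c]!}.$$

**Theorem 2.** *Fix a type and any set $D$ of colours with $m=\sum_{c\in D}\delta_cn_c>0$. Allow the corners at vertices whose colour lies in $D$. Then $[m]F$ is a cyclic sieving polynomial for rotation of the rooted trees of this type.*

Colouring vertices by their degrees gives rows 5–7. The other rows follow in Sections 4 and 5 by adding and multiplying polynomials.

The new step is congruence (2) below, which concerns *unrooted* trees and so does not involve $D$ or $m$. It gives polynomiality and all the fixed-point counts together. The tools used around it are classical, and are credited where they appear. No result of [BK] is assumed.

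## 2. Three standard lemmas

For rational functions, write $f\equiv g$ if $f-g$ is a polynomial. If $\mathcal X$ is a finite set of objects and $x\in\mathcal X$ has $a(x)$ symmetries, put
$$Z(\mathcal X)=\sum_{x\in\mathcal X}\frac1{1-q^{a(x)}}.$$
When $x$ is an orbit of a cyclic group, $a(x)$ is the order of its stabiliser. The first lemma rewrites [RSW, Prop. 2.1].

**Lemma 3.** *Let $\mathcal X$ be the set of orbits of an action of $C_m$. A rational function $P$ is a polynomial that sieves the action if and only if $P/(1-q^m)\equiv Z(\mathcal X)$.*

*Proof.* An orbit with stabiliser of order $a$ contributes $1+q^a+\dots+q^{m-a}$ to $(1-q^m)Z(\mathcal X)$. At a root of unity of order $d\mid m$, this equals $m/a$ if $d\mid a$, and $0$ otherwise. That is the number of points of the orbit fixed by the subgroup of order $d$. So $(1-q^m)Z(\mathcal X)$ sieves. The other sieving polynomials are exactly those that differ from it by a polynomial multiple of $1-q^m$. ∎

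Let $\mathcal W$ be the set of words of length $n+1$ with $n_c$ letters $c$, for each colour $c$. The group $C_{n+1}$ acts on $\mathcal W$ by rotating all the letters. The group $C_n$ acts by rotating all the letters except the first. The next lemma is also from [RSW].

**Lemma 4.** *The polynomial $W$ sieves both actions.*

*Proof.* Let $\zeta$ have order $d$. Take variables with $x_{c'}x_c=\zeta x_cx_{c'}$ for $c<c'$, and let $X=\sum_c x_c$. The $q$-multinomial theorem says that
$$X^N=\sum_{k_1+k_2+\dots=N}{N\brack k_1,k_2,\dots}_{q=\zeta}x_1^{k_1}x_2^{k_2}\cdots.$$
For $N=d$, a coefficient with all $k_c<d$ vanishes because of the factor $[d]$. So $X^d=\sum_c x_c^d$. Moreover, each $x_c^d$ is central.

Write $n+1=\eta+d\ell$, where $\eta=0$ for the first action and $\eta=1$ for the second. Then $X^{n+1}=X^\eta(\sum_c x_c^d)^\ell$. Comparing coefficients shows that $W(\zeta)$ counts the words in $\mathcal W$ of the form $vu^d$, with $v$ of length $\eta$. These are the fixed words. ∎

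A *branch* is a coloured, rooted, ordered tree in which each vertex of colour $c$ has $\delta_c-1$ children. Its *code* is the colour of its root, followed by the codes of the subtrees in order. Give the letter $c$ the *weight* $2-\delta_c$, which is $1$ minus its number of children. Every code has total weight $1$. The third lemma is the cycle lemma of Dvoretzky and Motzkin; see [DZ].

**Lemma 5.** *A word of weight $k>0$, written around a circle, can be read in exactly one way as a succession of codes of branches. There are $k$ branches.*

*Proof.* Only the number of children prescribed for each letter matters. If all letters are childless, each one is a branch.

Otherwise, cut the circle before every letter that has children. Each arc consists of a letter with $r>0$ children followed by $z$ childless letters, and has weight $1-r+z$. Some arc has positive weight, so $z\ge r$ there. In any reading, the first letter of that arc must have the next $r$ letters as its children. Delete these and declare the first letter childless. This preserves the weight and the number of readings, so we are done by induction on the length. ∎

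## 3. Proof of Theorem 2

### Symmetries

Let $\mathcal T$ be the set of unrooted plane trees of the given type. A symmetry of $t\in\mathcal T$ is an automorphism preserving colours and cyclic orders. It shifts the cycle of corners, and is determined by that shift. So the symmetries form a cyclic group, of order $a=a(t)$, which acts freely on corners and hence on half-edges.

Every symmetry fixes the centre of $t$, which is a vertex or the midpoint of an edge. A non-trivial symmetry fixes no second point, since it would then fix the path between the two. Hence one of the following holds.

1. The group fixes a vertex, and acts freely on the other vertices and on the edges. This includes the case $a=1$.
2. The group has order $2$, reverses an edge, and acts freely on the other edges and on the vertices.

In both cases,
$$a\mid u(u-1)\quad\text{if $u$ is the size of an invariant set of vertices.}\tag{1}$$

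### The key congruence

We claim that
$$Z(\mathcal T)\equiv\frac{F}{1-q}.\tag{2}$$

Let $\mathcal T^{\rm v}$ and $\mathcal T^{\rm e}$ be the sets of unrooted trees of the given type with a marked vertex and a marked edge, respectively. We compare them with $\mathcal T$ by a $q$-version of Otter's dissymmetry argument [O].

The distinct markings of $t$ correspond to its orbits of vertices or edges. The symmetries of a marked tree form the stabiliser of the mark. In $Z(\mathcal T^{\rm v})-qZ(\mathcal T^{\rm e})$, a free orbit of vertices and a free orbit of edges together contribute $\frac1{1-q}-\frac q{1-q}=1$. So in the two cases above, $t$ contributes respectively
$$\frac na+\frac1{1-q^a},\qquad\qquad \frac{n-1}2+\frac1{1-q}-\frac q{1-q^2}=\frac{n-1}2+\frac1{1-q^2}.$$
Therefore
$$Z(\mathcal T)\equiv Z(\mathcal T^{\rm v})-qZ(\mathcal T^{\rm e}).$$

A tree with a marked edge is a cyclic list of $2$ branches. A tree with a marked vertex is a colour $c$ together with a cyclic list of $\delta_c$ branches. On the other hand, a word in $\mathcal W$ has weight $2(n+1)-2n=2$, and deleting its first letter $c$ leaves a word of weight $\delta_c$. Thus Lemma 5 gives bijections
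$$\mathcal T^{\rm e}\cong\mathcal W/C_{n+1},\qquad \mathcal T^{\rm v}\cong\mathcal W/C_n .$$
They preserve the number of symmetries: by uniqueness in Lemma 5, the rotations preserving a circular word correspond exactly to those preserving its cyclic list of branches. Lemmas 3 and 4 now give
$$Z(\mathcal T)\equiv\frac W{1-q^n}-\frac{qW}{1-q^{n+1}}=\frac{(1-q)W}{(1-q^n)(1-q^{n+1})}=\frac F{1-q},$$
which is (2).

### Polynomiality and sieving

The rootings of $t$ at its $m$ allowed corners form one orbit of rotation. Two corners give the same rooted tree exactly when a symmetry maps one to the other. So this orbit has $m/a(t)$ elements, and its stabiliser has order $a(t)$. Whatever $D$ is, the sum over orbits in Lemma 3 is therefore $Z(\mathcal T)$. By (2),
$$\frac{[m]F}{1-q^m}=\frac F{1-q}\equiv Z(\mathcal T).$$
By Lemma 3, $[m]F$ is a polynomial and sieves the action.

### Non-negativity

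We use Sylvester's unimodality theorem in the following form.

> If a $q$-multinomial coefficient has degree $N$, its coefficients weakly increase up to degree $N/2$.

This is also used in [BK], and the Appendix recalls a short proof. The way we apply it comes from [RSW, Prop. 10.1] and [BK, Lemma 21], but we need to do so only once.

Since $[u+v]=[u]+q^u[v]$, it suffices to treat $D=\{c\}$. Let $W'$ be the $q$-multinomial coefficient obtained from $W$ by lowering $n+1$ and $n_c$ by one, and let $N$ be its degree. Then
$$P:=[\delta_cn_c]F=\frac{1+q^{n_c}+\dots+q^{(\delta_c-1)n_c}}{1-q^n}\cdot(1-q)W'.$$
Expanding as a power series shows that the coefficients of $P$ in degrees at most $N/2$ are non-negative integers.

We already know that $P$ is a polynomial. It is palindromic, being a ratio of products of $q$-integers. Its degree is $N+(\delta_c-1)n_c-(n-1)$, which is at most $N$ because $\sum_{c'}(\delta_{c'}-1)n_{c'}=n-1$. Hence $P\in\mathbb N[q]$. This proves Theorem 2. ∎

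## 4. Forgetting the degrees: rows 1–4

Cyclic sieving polynomials add over disjoint unions. They may also be multiplied by $q^e$ if every stabiliser order divides $e$, since then $\zeta^e=1$ whenever there is a fixed point to count. Such weighted sums are used in [ALPU] and [BK]; see also Stanton's conjecture in [AB].

We need the $q$-Vandermonde identity, in the form
$$\sum_{t\ge1}q^{t(t-1)}{s\brack t}{r-s-1\brack t-1}={r-1\brack s-1}\qquad(r>s\ge1).\tag{3}$$

**Corollary 6.** *Fix integers $b,\varepsilon\ge0$ and $s\ge1$. Put $n=b+s-1$ and $r=2n-b-\varepsilon s$, and assume $r\ge s$. Consider the plane trees with $b$ special leaves and $s$ ordinary vertices, the latter of any degrees greater than $\varepsilon$. Allow the corners at the special leaves, at the ordinary vertices, or at both, so that $m=b$, $2n-b$ or $2n$. If $m>0$, then*
$$[m]\,\frac{[n-1]!}{[b]!\,[s]!}{r-1\brack s-1}$$
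*is a cyclic sieving polynomial for rotation.*

*Proof.* Give the special leaves colour $0$, and the ordinary vertices of degree $c+\varepsilon$ colour $c\ge1$. The possible types are then the sequences $(n_1,n_2,\dots)$ with $\sum n_c=s$ and $\sum cn_c=r$. For each of them put
$$s_c=n_c+n_{c+1}+\cdots,\qquad e=\sum_{c\ge2}s_c(s_c-1).$$
By (1), every stabiliser order for this type divides $e$. So $\sum q^e[m]F$, summed over the types, is a cyclic sieving polynomial. It remains to show that
$$\sum q^e{s\brack n_1,n_2,\dots}={r-1\brack s-1}.$$

For $r=s$ both sides are $1$. For $r>s$, group the terms by $t=s_2$, and write ${s\brack n_1,n_2,\dots}={s\brack t}{t\brack n_2,n_3,\dots}$. The shifted sequences $(n_2,n_3,\dots)$ have parameters $(r-s,t)$ in place of $(r,s)$. By induction on $r$, our sum is the left side of (3). ∎

For row 1, take $\varepsilon=b=0$ and $s=n+1$, so that $r=m=2n$. The polynomial is
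$$[2n]\frac{[n-1]!}{[n+1]!}{2n-1\brack n}=\operatorname{Cat}_n.$$
For rows 2–4, take $\varepsilon=1$, $b=k$ and $s=n+1-k$, so that $r=n-1$. The polynomial is
$$[m]\frac{[n-1]!}{[k]!\,[n+1-k]!}{n-2\brack n-k}=[m]F_{n,k}.$$

## 5. Tree-rooted maps: rows 8–10

We pass from trees to maps as in [BK]. The trees with buds that are treated separately there are already covered by our colours.

Take a tree-rooted map with $i+1$ vertices and $j+1$ faces, so that $n=i+j$. Cut each of the $j$ edges outside the spanning tree, and put a special leaf on each cut end. This gives a tree with $2j$ special leaves and $n+j$ edges, rooted at one of its $2n$ ordinary corners. It also gives a non-crossing perfect matching of the special leaves. Gluing reverses the construction [M].

For $j\ge1$, non-crossing perfect matchings of $2j$ points under rotation are the same as rooted trees with $j$ edges under rotation: match the two sides of each edge. By row 1, $\operatorname{Cat}_j$ is a cyclic sieving polynomial for them.

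Let $\zeta$ have order $d\mid 2n$. A map is fixed by the subgroup of order $d$ exactly when its tree has a symmetry of order $d$ that preserves the matching. If $j\ge1$, a symmetry of order $d$ acts on the $2j$ special leaves as a rotation of order $d$, because it acts freely on corners. So each fixed tree gives $\operatorname{Cat}_j(\zeta)$ fixed maps. This holds trivially for $j=0$ too.

Thus, if $P$ is a cyclic sieving polynomial for the trees, then $P\operatorname{Cat}_j$ is one for the maps. Corollary 6, with $\varepsilon=0$, $b=2j$, $s=i+1$ and $r=m=2n$, and Theorem 2 give respectively
$$P=\frac{[2n]!}{[2j]!\,[i]!\,[i+1]!},\qquad P=\frac{[2n]\,[n+j-1]!}{[2j]!\prod_\delta[n_\delta]!}.$$
Multiplying by $\operatorname{Cat}_j$ proves rows 8 and 9.

Finally, every stabiliser order $d$ in row 8 divides $j(j+1)$. This is clear for $j=0$. For $j\ge1$, the tree that encodes the matching has $j+1$ vertices and a symmetry of order $d$, so (1) applies. We may therefore sum row 8 with weights $q^{j(j+1)}$. By (3), with $t=j+1$, $s=n+1$ and $r=2n+3$, the sum is
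$$\frac{[2n]!}{([n+1]!)^2}\sum_{j=0}^nq^{j(j+1)}{n+1\brack j+1}{n+1\brack j}=\frac{[2n]!}{([n+1]!)^2}{2n+2\brack n}=\operatorname{Cat}_n\operatorname{Cat}_{n+1}.$$
This is row 10, and Theorem 1 is proved. ∎

## Appendix: Sylvester's theorem

This is the standard linear algebra proof; see [S, Chapters 4–6].

A $q$-multinomial coefficient of degree $N$ is a product of factors ${u+v\brack u}$. Take a $u\times v$ array of cells for each factor, giving $N$ cells in all. Let $G$ be the group that permutes the cells within each row and the rows within each array. The $G$-orbits of $k$-sets of cells correspond to tuples of Young diagrams, one in each array, of total size $k$. So the coefficient of $q^k$ is the dimension of the $G$-invariant subspace of the real vector space spanned by the $k$-sets.

Let the linear map $U$ send a set to the sum of all sets obtained from it by adding one cell. On the span of the $k$-sets we have $U^{\mathsf T}U=UU^{\mathsf T}+(N-2k)I$. This is positive definite for $k<N/2$, so $U$ is then injective. Since $U$ commutes with $G$, the coefficient of $q^k$ is at most that of $q^{k+1}$. ∎

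## References

- **[AB]** A. Adams and E. Banaian, *The cyclic sieving phenomenon and frieze patterns*, arXiv:2509.17258.
- **[ALPU]** P. Alexandersson, S. Linusson, S. Potka and J. Uhlin, *Refined Catalan and Narayana cyclic sieving*, Comb. Theory 1 (2021), Paper 7.
- **[BK]** M. Bousquet-Mélou and C. Krattenthaler, *Cyclic sieving phenomena for rooted plane trees and tree-rooted planar maps*, arXiv:2512.18656.
- **[DZ]** N. Dershowitz and S. Zaks, *The cycle lemma and some applications*, European J. Combin. 11 (1990), 35–40.
- **[H]** C. Heitsch, *Counting orbits under Kreweras complementation*, arXiv:2303.12240.
- **[M]** R. C. Mullin, *On the enumeration of tree-rooted maps*, Canad. J. Math. 19 (1967), 174–183.
- **[O]** R. Otter, *The number of trees*, Ann. of Math. 49 (1948), 583–599.
- **[PPR]** T. K. Petersen, P. Pylyavskyy and B. Rhoades, *Promotion and cyclic sieving via webs*, J. Algebraic Combin. 30 (2009), 19–41.
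- **[R]** B. Rhoades, *Cyclic sieving, promotion, and representation theory*, J. Combin. Theory Ser. A 117 (2010), 38–76.
- **[RSW]** V. Reiner, D. Stanton and D. White, *The cyclic sieving phenomenon*, J. Combin. Theory Ser. A 108 (2004), 17–50.
- **[S]** R. P. Stanley, *Algebraic Combinatorics: Walks, Trees, Tableaux, and More*, Springer, 2013.
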